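\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{All reductions of the three-dimensional sine-Gordon equation to two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find all substitutions $u=U(p,q)$ that turn the three-dimensional sine-Gordon equation into an equation in two variables. This amounts to solving a coupled system of two wave equations and three eikonal equations with unspecified right-hand sides. On a dense open set, every real solution belongs locally to one of fourteen explicit families. Necessary and sufficient compatibility conditions follow, which settles a problem of Fushchych and Yehorchenko in three space dimensions. In particular, every hyperbolic reduction is a symmetry reduction. Examples are given.
\end{abstract}

The sine-Gordon equation models Josephson junctions, dislocations and domain walls. In one space dimension it is integrable. In three, explicit solutions are usually found by substitutions that lower the number of variables, and one would like to know all such substitutions.

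Write $\mathbf r=(x,y,z)$ and $\mathbf x=(t,\mathbf r)$. Let $\langle\,,\rangle$ and $\nabla$ be the scalar product and the gradient of the metric $-dt^2+d\mathbf r^2$. The equation is
\begin{equation}\label{sg}
\Delta u=\sin u,\qquad \Delta=-\partial_t^2+\partial_x^2+\partial_y^2+\partial_z^2 .
\end{equation}
Artyshev \cite{Art} showed that $u=4\tan^{-1}e^F$ solves \eqref{sg} whenever
\begin{equation}\label{one}
\Delta F=0,\qquad \langle\nabla F,\nabla F\rangle=1 .
\end{equation}
Related solutions with arbitrary functions appear in \cite{ABP}. All reducing substitutions $u=U(F)$ with one new variable were found by Fushchych, Zhdanov and Revenko, see \cite[\S2.1]{FZ}. Here we solve the problem for two new variables.

Call smooth real functions $p^1=p$, $p^2=q$ on an open set a \emph{reducing pair} if $dp\wedge dq\ne0$ and
\begin{equation}\label{two}
\langle\nabla p^i,\nabla p^j\rangle=g^{ij}(p,q),\qquad \Delta p^i=b^i(p,q)
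\end{equation}
for some functions $g^{ij}$, $b^i$. Then $u=U(p,q)$ solves \eqref{sg} exactly when
$$
\mathcal LU=\sin U,\qquad \mathcal L=g^{ij}\partial_i\partial_j+b^i\partial_i .
$$
The surfaces on which $p$ and $q$ are constant are the \emph{leaves}. Two pairs are \emph{equivalent} if they differ by a Poincar\'e transformation and a local invertible change of the variables $(p,q)$.

Fushchych and Yehorchenko \cite{FY,Y09} obtained necessary conditions for the compatibility of \eqref{two}. Sufficient conditions and the general solution in two and three space dimensions are asked for in \cite[Further Research, item 5]{Y09}. The pairs formed by invariants of subgroups of the Poincar\'e group are classical \cite{GHW}. The degenerate case $\det(g^{ij})=0$ was solved in \cite{ZRF}, and substitutions in which an additional null variable acts as a parameter were studied in \cite{ZP}. The eikonal part of \eqref{two} with constant hyperbolic $g^{ij}$ is treated in \cite{Y24}, and \eqref{two} is derived from pairs of differential constraints in \cite{Kap}. To our knowledge, the elliptic and hyperbolic cases of \eqref{two} have not been solved in general.

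To state the answer we introduce \emph{front coordinates} $(\tau,X,Y)$ of two types. Those of type $\varepsilon=0$ are
\begin{equation}\label{f0}
\tau=z-t,\qquad X+iY=e^{i\theta(\tau)}(x+iy)+h(\tau)+ik(\tau).
\end{equation}
For type $\varepsilon=1$, take any curve $\mathbf n(\tau)$ in $\mathbb R^3$ with $|\mathbf n|=|\mathbf n'|=1$, and define $\tau$, $X\neq0$ and $Y$ by
\begin{equation}\label{f1}
\mathbf n(\tau)\cdot\mathbf r-t+h(\tau)=0,\qquad
X=\mathbf n'\cdot\mathbf r+h',\qquad
Y=(\mathbf n\times\mathbf n')\cdot\mathbf r+k(\tau).
\end{equation}
Here $\theta,h,k$ are arbitrary smooth real functions. We also put
$$
x+iy=\rho e^{i\varphi},\qquad \xi=(z-t)/\sqrt2,\qquad \eta=(z+t)/\sqrt2,
$$
and let $c$ denote a real constant.

\medskip
\textbf{Theorem.}
\textit{Each row of the following table is a reducing pair with the operator shown. Conversely, every reducing pair is equivalent to one of these rows near each point of a dense open subset of its domain.}
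$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|l|l|l}
 & p & q & \mathcal L\\ \hline
1 & z & t & \partial_p^2-\partial_q^2\\
2 & |\mathbf r| & t & \partial_p^2+\frac2p\partial_p-\partial_q^2\\
3 & \rho & t-c\varphi & \partial_p^2+\frac1p\partial_p+\bigl(\frac{c^2}{p^2}-1\bigr)\partial_q^2\\
4 & \rho & z-c\varphi & \partial_p^2+\frac1p\partial_p+\bigl(\frac{c^2}{p^2}+1\bigr)\partial_q^2\\
5 & \rho & z^2-t^2 & \partial_p^2+\frac1p\partial_p+4q\partial_q^2+4\partial_q\\
6 & y-c\ln|\xi| & z^2-t^2 & \partial_p^2-4c\partial_p\partial_q+4q\partial_q^2+4\partial_q\\
7 & y-c\ln|\xi| & x^2+z^2-t^2 & \partial_p^2-4c\partial_p\partial_q+4q\partial_q^2+6\partial_q\\
8 & x-\frac c2\xi^2 & \eta+c\xi x-\frac{c^2}3\xi^3 & \partial_p^2+2cp\,\partial_q^2\\
9 & \xi & \eta+\frac{x^2}{2\xi} & 2\partial_p\partial_q+\frac1p\partial_q\\
10 & \xi & \eta+\frac{x^2}{2\xi}+\frac{y^2}{2(\xi+c)} & 2\partial_p\partial_q+\bigl(\frac1p+\frac1{p+c}\bigr)\partial_q\\ \hline
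11 & X & Y & \partial_p^2+\frac{2\varepsilon}p\partial_p+\partial_q^2\\
12 & Y & \tau & \partial_p^2\\
13 & X & \tau & \partial_p^2+\frac{2\varepsilon}p\partial_p\\
14 & \sqrt{X^2+Y^2} & \tau & \partial_p^2+\frac{1+2\varepsilon}p\partial_p
\end{array}
$$

Rows 1--10 are symmetry reductions as in \cite{GHW}, and rows 11--14 are substitutions of the kind studied in \cite{ZRF,ZP}. The new assertion is that there are no others: no symmetry and no null variable is assumed, and $g^{ij}$, $b^i$ are not prescribed. The main part of the proof recovers the pair from a single leaf. This idea comes from the theory of metric foliations, where Gromoll and Grove \cite{GG} proved homogeneity for low-dimensional leaves in spheres. In Minkowski space homogeneity can fail, and the exceptions have to be determined.

\medskip
\textbf{Proof.}
\textit{Step 1. The rows are reducing pairs.}
For rows 1--10 this follows by differentiation, using $\Delta=2\partial_\xi\partial_\eta+\partial_x^2+\partial_y^2$ where convenient.

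For front coordinates put $\ell=(1,\mathbf n)$, with $\mathbf n=(0,0,1)$ if $\varepsilon=0$. Then $\nabla\tau=\ell$ for $\varepsilon=0$ and $\nabla\tau=-\ell/X$ for $\varepsilon=1$, so $\nabla\tau$ is null. A function $\phi=\langle A(\tau),\mathbf x\rangle+A_0(\tau)$ therefore satisfies
$$
\nabla\phi=A+\phi_\tau\nabla\tau,\qquad
\Delta\phi=2\langle A',\nabla\tau\rangle+\phi_\tau\Delta\tau,
$$
where $\phi_\tau=\langle A',\mathbf x\rangle+A_0'$. Applied to the first equation of \eqref{f1}, this gives $\Delta\tau=0$, which also holds for \eqref{f0}. Applied to $X$ and $Y$, it shows that $\nabla X,\nabla Y$ are orthonormal and orthogonal to $\nabla\tau$. It also gives $\Delta Y=0$ and $\Delta X=2\varepsilon/X$, because $\mathbf n''\cdot\mathbf n=-1$ in \eqref{f1}. Hence
\begin{equation}\label{M}
\Delta\,\psi(\tau,X,Y)=\mathcal M\psi,\qquad
\mathcal M=\partial_X^2+\frac{2\varepsilon}X\partial_X+\partial_Y^2,
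\end{equation}
and rows 11--14 follow.

For the converse it suffices to find, in every nonempty open subset of the domain, a smaller one on which the pair is equivalent to a row. We may thus shrink the domain freely and assume that $(g^{ij})$ has constant rank. The rank is 1 or 2, since two orthogonal null vectors are parallel.

Call a function $\tau$ a \emph{front} of the pair if $d\tau\ne0$, its level sets are pieces of null hyperplanes, and $\nabla\tau$ is tangent to the leaves. These hyperplanes have equations $\mathbf n(\tau)\cdot\mathbf r-t+h(\tau)=0$ with $|\mathbf n|=1$. After shrinking, $\mathbf n'$ vanishes everywhere or nowhere. A rotation and a reparametrization then make $\tau$ the first of the coordinates \eqref{f0} or \eqref{f1}. The functions $\tau,X,Y$ are independent and constant along $\nabla\tau$. So if the pair has a front, $p$ and $q$ are functions of $(\tau,X,Y)$.

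\smallskip
\textit{Step 2. Rank one} (compare \cite{ZRF}).
A degenerate plane in Minkowski space is positive semidefinite, so $g^{ij}=v^iv^j$ for a nonvanishing vector field $v$ in the $(p,q)$-plane. Straightening $v$, we get $g^{11}=1$ and $g^{12}=g^{22}=0$.

Let $Q$ be the Hessian operator of $q$, and put $\ell=\nabla q$. Then $Q\ell=0$, the image of $Q$ lies in $\ell^\perp$, and
$$
0=\tfrac12\Delta\langle\ell,\ell\rangle
=\operatorname{tr}Q^2+\langle\nabla q,\nabla b^2(p,q)\rangle=\operatorname{tr}Q^2 .
$$
This trace is the squared norm of the symmetric operator induced by $Q$ on the Euclidean plane $\ell^\perp/\mathbb R\ell$. Hence $Q(\ell^\perp)\subset\mathbb R\ell$, so the direction of $\ell$ is constant on each level set of $q$. Thus $q$ is a front, and we may take $q=\tau$. By Step 1,
$$
p_X^2+p_Y^2=1,\qquad \mathcal Mp=b^1(p,\tau).
$$

Fix $\tau$. The gradient lines of $p$ in the $(X,Y)$-plane are straight, and $\kappa=p_{XX}+p_{YY}$ is the curvature of the level curves. Put $\mu=\varepsilon p_X/X$. Moving a distance $s$ along the gradient line from a given point, we obtain
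$$
b^1(p+s,\tau)=\frac{\kappa}{1+\kappa s}+\frac{2\mu}{1+\mu s},
$$
with $p,\kappa,\mu$ taken at that point. The poles and residues of this rational function of $s$ determine $\kappa$ and $\mu$. So both are constant on each level curve of $p$. We may assume that $\kappa$ vanishes everywhere or nowhere.

If $\kappa=0$, then $p=X\cos\alpha(\tau)+Y\sin\alpha(\tau)+\beta(\tau)$. For $\varepsilon=0$ this is equivalent to row 12. For $\varepsilon=1$ the constancy of $\mu$ forces $\sin\alpha\cos\alpha=0$, which gives row 12 or 13.

If $\kappa\ne0$, the level curves are concentric circles, and $p$ equals, up to sign and a function of $\tau$, the distance to their centre $(X_0(\tau),Y_0(\tau))$. For $\varepsilon=1$ the constancy of $\mu$ forces $X_0=0$. Absorbing the centre into the arbitrary functions, we get row 14.

\smallskip
\textit{Step 3. Rank two with a front.}
For fixed $\tau$ let $\Phi_\tau$ be the map $(X,Y)\mapsto(p,q)$. It is a local diffeomorphism, because $(g^{ij})=d\Phi_\tau\,d\Phi_\tau^{T}$. By \eqref{M} it carries $\mathcal M$ to $\mathcal L$. Hence $\Phi_{\tau_0}^{-1}\circ\Phi_\tau$ preserves $\mathcal M$, and it is the identity at $\tau=\tau_0$. Since it preserves the principal part of $\mathcal M$, it is a Euclidean motion. For $\varepsilon=1$ it must also preserve $X^{-1}\partial_X$, so it is a shift of $Y$. In both cases $\Phi_{\tau_0}^{-1}(p,q)$ is the pair $(X,Y)$ for a new choice of the arbitrary functions. This is row 11.

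\smallskip
\textit{Step 4. Rank two: five quantities are constant on a leaf.}
Let $L$ be a small connected piece of a leaf, with position vector $f$. Its metric is nondegenerate. Let $D$ be its Levi-Civita connection and $\mathrm{II}$ its second fundamental form.

Let $N$ be the two-dimensional space of normal fields $a=\lambda_i\nabla p^i$ along $L$ with constant $\lambda_i$. By \eqref{two} their scalar products are constant on $L$, so $N$ has a nondegenerate scalar product. Fix a skew operator $J\ne0$ on $N$. It is invertible and spans all skew operators. For $a\in N$ and $V$ tangent to $L$ we therefore have
\begin{equation}\label{wein}
\partial_Va=-S_aV+\omega(V)Ja,\qquad \langle S_aV,V'\rangle=\langle \mathrm{II}(V,V'),a\rangle,
\end{equation}
where $\omega=\langle W,\cdot\,\rangle$ for some tangent field $W$. The integrability conditions of \eqref{wein} are the Codazzi and Ricci equations
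\begin{align}
(D_VS_a)V'-(D_{V'}S_a)V&=\omega(V)S_{Ja}V'-\omega(V')S_{Ja}V,\label{cod}\\
d\omega(V,V')\,Ja&=\mathrm{II}(V,S_aV')-\mathrm{II}(V',S_aV).\label{ric}
\end{align}

For small $a\in N$ the surface $f+a$ lies in a leaf. Indeed, solve
$$
\dot\pi^i=g^{ij}(\pi)\lambda_j,\qquad \dot\lambda_m=-\tfrac12\partial_mg^{ij}(\pi)\lambda_i\lambda_j,
$$
where $\pi(0)$ is the value of $(p,q)$ on $L$ and $a=\lambda_i(0)\nabla p^i$. Let $\gamma$ solve $\dot\gamma=\lambda_i\nabla p^i(\gamma)$ with $\gamma(0)\in L$. Uniqueness for ordinary differential equations gives $p^i(\gamma)=\pi^i$, and then
$$
\ddot\gamma=\dot\lambda_m\nabla p^m+\tfrac12\lambda_i\lambda_j\nabla\langle\nabla p^i,\nabla p^j\rangle=0 .
$$
So $p^i(f+a)=\pi^i(1)$ at every point of $L$.

Use $(f,a)\mapsto f+a$ to identify a neighbourhood of $L$ with an open set in $L\times N$. The functions of $(p,q)$ become the functions of $a$. By \eqref{wein}, the differential of this map is
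$$
(V,\dot a)\longmapsto (I-S_a)V+\bigl(\dot a+\omega(V)Ja\bigr).
$$
The volume element is thus $\delta=\det(I-S_a)$ times the product volume element. Put $W_a=(I-S_a)^{-2}W$. If $U(a)$ has gradient $U'$ in $N$, then the components of $\nabla U$ along $L$ and $N$ are
\begin{equation}\label{grad}
V_U=-\langle U',Ja\rangle W_a,\qquad
Z_U=U'+\langle U',Ja\rangle\langle W,W_a\rangle Ja,
\end{equation}
and
\begin{equation}\label{lap}
\Delta U=\delta^{-1}\operatorname{div}_L(\delta V_U)+\delta^{-1}\operatorname{div}_N(\delta Z_U).
\end{equation}

The components of $Z_U$ are scalar products of gradients of functions of $(p,q)$. So by \eqref{two}, $Z_U$ and $\Delta U$ depend only on $a$. By \eqref{grad} the same holds for $\langle W,W_a\rangle$. For $U=\frac12\langle a,a\rangle$ we have $V_U=0$ and $Z_U=a$, whence
\begin{equation}\label{rad}
\Delta U=2+a^i\frac{\partial\ln\delta}{\partial a^i}.
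\end{equation}
Since $\delta=1$ at $a=0$, integration along rays shows that $\delta$ depends only on $a$. Then \eqref{lap}, for linear $U$, shows the same for $\operatorname{div}_LW_a$. Expanding these three functions at $a=0$, we conclude that
\begin{equation}\label{const}
\operatorname{tr}S_a,\quad \det S_a,\quad \langle W,W\rangle,\quad \langle S_aW,W\rangle,\quad \operatorname{div}_LW
\end{equation}
are constant on $L$ for every $a\in N$.

\smallskip
\textit{Step 5. Rank two: the possible leaves.}
We use two criteria.

(H) Suppose that $L$ has a tangent frame $e_1,e_2$ in which the metric, $D$, $\omega$ and all $S_a$ have constant coefficients. Then the leaves are pieces of orbits of a two-dimensional subgroup of the Poincar\'e group.

Indeed, the frame $(f;e_1,e_2,\nabla p,\nabla q)$ is the image of its value at a base point under a Poincar\'e transformation $\Gamma$, which depends on the point of $L$. By hypothesis the two elements $(\Gamma^{-1}d\Gamma)(e_i)$ of the Lie algebra are constant. By the Maurer--Cartan equation they span a subalgebra, and $\Gamma$ takes values in the corresponding subgroup. Each surface $f+a$ lies in an orbit of this subgroup.

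(F) Suppose that $L$ has a nonvanishing null tangent field $\ell$ with $\mathrm{II}(\ell,\ell)=0$ and $\omega(\ell)=0$. Then the pair has a front.

Indeed, a tangent vector orthogonal to $\ell$ is parallel to $\ell$. So $\partial_\ell\ell=D_\ell\ell$ and $S_a\ell$ are parallel to $\ell$. In particular the integral curves of $\ell$ are straight lines. Label them by $\tau$ and put $\tau(f+a)=\tau(f)$. Since $a\perp\ell$, each level set of $\tau$ lies in a hyperplane with normal $\ell$. This normal is tangent to the leaves, because $\partial_\ell(f+a)=(I-S_a)\ell$ is parallel to $\ell$.

There are now four cases. When $L$ is timelike, $\ell,\bar\ell$ denotes a null tangent frame with $\langle\ell,\bar\ell\rangle=1$. We write $S_a^0$ for the trace-free part of $S_a$. By \eqref{const} and polarization, $\det S_a^0$ and $\operatorname{tr}(S^0_aS^0_{\tilde a})$ are constant on $L$ for all $a,\tilde a\in N$.

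(a) \textit{$\langle W,W\rangle\ne0$.} Take an orthonormal frame with $e_1$ parallel to $W$. Then $\omega$ has constant coefficients. By \eqref{const}, the quantities $\langle S_ae_1,e_1\rangle$, $\langle S_ae_2,e_2\rangle$ and $\langle S_ae_1,e_2\rangle^2$ are in turn constant, so $S_a$ has constant coefficients. By \eqref{ric}, $\omega([e_1,e_2])=-d\omega(e_1,e_2)$ is constant. The $e_2$-component of $[e_1,e_2]$ is $-\operatorname{div}_Le_1$, which is constant by \eqref{const}. So $[e_1,e_2]$, and with it $D$, has constant coefficients, and (H) applies.

(b) \textit{$\langle W,W\rangle=0$ and $W\not\equiv0$.} Then $L$ is timelike and $N$ is Euclidean. Pass to a piece where $W\neq0$ and take $\ell=W$, so that $\omega(\ell)=0$ and $\omega(\bar\ell)=1$. By \eqref{const}, $P=\mathrm{II}(\ell,\ell)$ belongs to $N$, and $\langle S_a\ell,\bar\ell\rangle=\frac12\operatorname{tr}S_a$ is constant. Write $D_V\ell=\sigma(V)\ell$ and $D_V\bar\ell=-\sigma(V)\bar\ell$. The scalar product of \eqref{cod} with $\ell$, for $V=\bar\ell$ and $V'=\ell$, reads
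$$
-2\sigma(\bar\ell)\langle P,a\rangle=\langle P,Ja\rangle .
$$
Thus $JP=2\sigma(\bar\ell)P$. A nonzero skew operator on a Euclidean plane has no real eigenvector. Hence $P=0$, and (F) applies.

(c) \textit{$W\equiv0$ and $\det S_a^0\ne0$ for some $a$.} There is a frame in which the metric and $S_a^0$ have constant coefficients. For spacelike $L$ take an orthonormal eigenframe. For timelike $L$ use
\begin{equation}\label{det}
\det S_a^0=-\langle \mathrm{II}(\ell,\ell),a\rangle\,\langle \mathrm{II}(\bar\ell,\bar\ell),a\rangle
\end{equation}
and rescale the null frame so that the first factor is $\pm1$. By \eqref{ric}, every $S^0_{\tilde a}$ commutes with $S_a^0$ and is therefore a multiple of it. The multiple is constant, because $\operatorname{tr}(S^0_aS^0_{\tilde a})$ is.

Write $D_Ve_i=\sigma(V)je_i$, where $j$ is an invertible skew operator with constant coefficients. It anticommutes with $S_a^0$, so $D_VS_a=2\sigma(V)jS_a^0$. Now \eqref{cod} gives $\sigma(V)V'=\sigma(V')V$. Hence $\sigma=0$, and (H) applies.

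(d) \textit{$W\equiv0$ and $\det S_a^0=0$ for all $a$.} If $L$ is timelike, then by \eqref{det} one of $\mathrm{II}(\ell,\ell)$ and $\mathrm{II}(\bar\ell,\bar\ell)$ vanishes at each point. So one of them vanishes on an open piece of $L$, and (F) applies.

If $L$ is spacelike, then $S_a=\langle H,a\rangle I$ for some $H\in N$. For $H=0$ the leaves are parallel spacelike planes, which is row 1. For $H\neq0$ choose a basis $a,\tilde a$ of $N$ with $\langle H,a\rangle=1$ and $\langle H,\tilde a\rangle=0$. By \eqref{wein}, the vectors $f+a$ and $\tilde a$ are constant. Take $f+a$ as the origin. The position vector of each leaf is then a constant combination of $a$ and $\tilde a$. So the independent functions $\langle\mathbf x,\mathbf x\rangle$ and $\langle\mathbf x,\tilde a\rangle$ are constant on the leaves. According as $\tilde a$ is timelike, spacelike or null, we get row 2, row 7 with $c=0$, or row 10 with $c=0$.

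\smallskip
\textit{Step 6. The subgroups.}
Step 3 disposes of (F). It remains to put the two-dimensional algebra $\mathfrak g$ of (H) in normal form. This is classical \cite{PWZ}, and we recall the computation. Put
$$
R=x\partial_y-y\partial_x,\quad B=\xi\partial_\xi-\eta\partial_\eta,\quad
K_1=\xi\partial_x-x\partial_\eta,\quad K_2=\xi\partial_y-y\partial_\eta .
$$
If $\mathfrak g$ contains a null translation $\ell$, then $\langle\ell,\mathbf x\rangle$ is a front and Step 3 applies. Assume that it does not. If $\mathfrak g$ consists of translations, we get row 1.

Suppose that the translations in $\mathfrak g$ form a line $\mathbb RT$. This line is an ideal and $T$ is not null, so the linear part of a second generator annihilates $T$. That generator can then be taken to be a Killing field of $T^\perp$. A shift of the origin changes its translation part by an arbitrary vector in the image of its linear part. This leaves the bases
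$$
\{\partial_z,R+c\partial_t\},\quad \{\partial_t,R+c\partial_z\},\quad \{\partial_x,B+c\partial_y\},\quad
\{\partial_y,\partial_\xi+cK_1\},\quad \{\partial_y,K_1\},
$$
whose invariants are rows 3, 4, 6, 8 and 9.

If $\mathfrak g$ contains no translation, its linear parts form a two-dimensional subalgebra of the Lorentz algebra. Up to conjugacy this has one of the bases $\{R,B\}$, $\{B,K_1\}$, $\{K_1,K_2\}$, see \cite{PWZ}.

In the first case the linear map $R+B$ is invertible, so we can remove its translation part. Commutativity then makes all of $\mathfrak g$ linear, and we get row 5.

In the second case we can take the generators $B+c'\partial_x+c\partial_y$ and $K_1+v$, with $v$ a translation. Their bracket must equal $K_1+v$, which gives $c'=0$ and $v\in\mathbb R\partial_\eta$. A shift of $x$ removes $v$, and we get row 7.

In the third case the generators $K_1+v_1$ and $K_2+v_2$ commute, which gives $v_1^\xi=v_2^\xi=0$ and $v_1^y=v_2^x$. Shifts of $x$ and $y$ remove the $\eta$-components. A rotation diagonalizes the symmetric matrix of the remaining components. A shift of $\xi$ then gives $\{K_1,K_2+c\partial_y\}$, which is row 10. \hfill$\square$

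\medskip
\textbf{Corollary.}
\textit{{\rm(i)} System \eqref{two}, with given smooth $g^{ij}$ and $b^i$, has a local real solution with $dp\wedge dq\neq0$ if and only if, on some open set and in suitable variables, $\mathcal L$ is an operator of the table.}

\textit{{\rm(ii)} Near every point where $\mathcal L$ is hyperbolic, the leaves are pieces of orbits of a subgroup of the Poincar\'e group.}

\textit{{\rm(iii)} A pair with $\mathcal L=\partial_p^2-\partial_q^2$ is locally equivalent to $(z,t)$. A pair with $\mathcal L=\partial_p^2+\partial_q^2$ is locally equivalent, on a dense open set, to a pair $(X,Y)$ of the form \eqref{f0}.}

\medskip
\textbf{Proof.} Part (i) is immediate from the Theorem.

In (ii) the leaves are spacelike. Only cases (a), (c) and the spacelike part of (d) occur, and none of them requires moving away from the given point. In (d) the subgroup consists of translations or is the stabilizer of $\tilde a$ in the Lorentz group.

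In (iii) the coefficients $g^{ij}$ are constant. By Step 4, $p$ and $q$ are then affine functions of $a$, and $\mathcal L$ is the flat Laplacian of $N$. So \eqref{grad} and \eqref{rad} give $\langle W,W\rangle=0$ and $\delta=1$, whence $\operatorname{tr}S_a=\det S_a=0$. For spacelike leaves this is case (d) with $H=0$. For timelike leaves it is case (b) or (d), so we reach row 11. There $\varepsilon=0$, because a Euclidean motion cannot remove the first-order term of $\mathcal M$. \hfill$\square$

\medskip
The necessary conditions of \cite{FY,Y09} leave arbitrary functions in $\mathcal L$. By (i), at most one constant actually remains.

The direct method of Clarkson and Kruskal \cite{CK} allows the wider substitution $u=\mathcal U(\mathbf x,w(p,q))$. For the sine-Gordon equation it gives nothing more. For $\mathcal U$ affine in $w$ this is shown in \cite{Kap}.

\medskip
\textbf{Proposition.}
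\textit{Let $dp\wedge dq\ne0$ and $\mathcal U_w\ne0$. Suppose that $u=\mathcal U(\mathbf x,w(p,q))$ gives $\Delta u-\sin u=\Lambda(\mathbf x,w)E$ for all functions $w$, where $\Lambda\ne0$ and $E$ depends only on $p,q,w$ and the derivatives of $w$. Then, locally, $(p,q)$ is a reducing pair and $\mathcal U$ is a function of $p,q,w$.}

\medskip
\textbf{Proof.} Put $G^{ij}=\langle\nabla p^i,\nabla p^j\rangle$. This matrix is nonzero, so locally it has a nonvanishing entry $G$. The expression $\Delta u-\sin u$ is a polynomial in the derivatives $w_i$, $w_{ij}$. By hypothesis, the ratios of its coefficients are constant on the leaves for fixed $w$.

The terms $\mathcal U_wG^{ij}w_{ij}$ and $\mathcal U_{ww}G^{ij}w_iw_j$ show that $\mathcal U_{ww}/\mathcal U_w$ depends only on $p,q,w$. After replacing $w$ by a function of $p,q,w$, we thus have $\mathcal U=\alpha(\mathbf x)+\beta(\mathbf x)w$. The term without derivatives gives the ratio
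$$
\bigl(\Delta\alpha+w\Delta\beta-\sin(\alpha+\beta w)\bigr)/(\beta G).
$$
Its second derivative in $w$ is $\beta G^{-1}\sin(\alpha+\beta w)$. The frequency, phase and amplitude of this function are constant on the leaves, and so are $\beta$, $\alpha$ and $G$. The coefficients of $w_{ij}$, and then those of $w_i$, give \eqref{two}. \hfill$\square$

\medskip
We illustrate the rows that contain arbitrary functions.

\textit{Example 1.} In row 12 the function $F=Y$ satisfies \eqref{one}. For $\varepsilon=0$ we obtain
$$
u=4\tan^{-1}\exp\bigl(x\sin\theta(z-t)+y\cos\theta(z-t)+k(z-t)\bigr).
$$
Up to a Poincar\'e transformation, all four examples of \cite{Art} have this form with constant $\theta$.

\textit{Example 2.} Let $\alpha,\beta>0$ and $\alpha^2+\beta^2=1$. The classical saddle solution of $U_{XX}+U_{YY}=\sin U$, inserted in row 11 with $\varepsilon=0$, gives
$$
u=4\tan^{-1}\frac{\beta\cosh\alpha X}{\alpha\cosh\beta Y}.
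$$
This solution of \eqref{sg} is smooth in all of space-time. It describes two crossing kinks that are twisted and displaced by the three arbitrary functions in \eqref{f0}. By part (iii) of the Corollary, the reduction to $U_{pp}-U_{qq}=\sin U$, which carries the breathers, admits no arbitrary function.

\textit{Example 3.} Take $\mathbf n=(\cos\tau,\sin\tau,0)$ and $h=0$ in \eqref{f1}. For $\rho>|t|$, row 11 gives
$$
u=U\Bigl(\sqrt{\rho^2-t^2},\;z+k\bigl(\varphi-\cos^{-1}(t/\rho)\bigr)\Bigr),\qquad
U_{pp}+\frac2pU_p+U_{qq}=\sin U .
$$
A Killing field that preserves $p$ is the sum of a field $c_3\partial_z$ and a Lorentz generator in $(t,x,y)$. Its derivative of $\tau$ is $c_0+c_1\cos\tau+c_2\sin\tau$, where $c_0,c_1,c_2$ are coordinates of that generator. For $k=\tau^2$ it preserves $q$ only if $c_3+2\tau(c_0+c_1\cos\tau+c_2\sin\tau)\equiv0$, that is, only if it vanishes. So part (ii) of the Corollary does not extend to elliptic reductions.

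System \eqref{two} does not involve the nonlinearity. The Theorem and the Corollary therefore apply to every equation $\Delta u=\mathcal F(u)$ in three space dimensions. Two space dimensions are covered by the pairs that do not depend on one space coordinate.

\begin{thebibliography}{99}

\bibitem{Art} S. G. Artyshev, A novel approach for solving the three-dimensional sine-Gordon equation, arXiv preprint, September 2009.

\bibitem{ABP} E. L. Aero, A. N. Bulygin and Yu. V. Pavlov, Solutions of the three-dimensional sine-Gordon equation, \textit{Teoret. Mat. Fiz.} \textbf{158} (2009) 370--377.

\bibitem{FZ} W. Fushchych and R. Zhdanov, \textit{Symmetries and Exact Solutions of Nonlinear Dirac Equations}, arXiv:math-ph/0609052.

\bibitem{FY} W. I. Fushchych and I. A. Yehorchenko, On reduction of multi-dimensional non-linear wave equation to two-dimensional equations, \textit{Reports Acad. Sci. Ukraine, Ser. A} (1990), no. 8, 31--33; arXiv:math-ph/0610020.

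\bibitem{Y09} I. Yehorchenko, Reduction of non-linear d'Alembert equations to two-dimensional equations, \textit{Proc. 4th Workshop ``Group Analysis of Differential Equations and Integrable Systems''} (2009) 243--253; arXiv:0910.2501.

\bibitem{GHW} A. M. Grundland, J. Harnad and P. Winternitz, Symmetry reduction for nonlinear relativistically invariant equations, \textit{J. Math. Phys.} \textbf{25} (1984) 791.

\bibitem{ZRF} R. Z. Zhdanov, I. V. Revenko and W. I. Fushchych, On the general solution of the d'Alembert equation with a nonlinear eikonal constraint and its applications, \textit{J. Math. Phys.} \textbf{36} (1995) 7109.

\bibitem{ZP} R. Zhdanov and O. Panchak, New conditional symmetries and exact solutions of the nonlinear wave equation, \textit{J. Phys. A} \textbf{31} (1998) 8727.

\bibitem{Y24} I. Yehorchenko, Eikonal 3.1: General solution for coupled system of eikonal equations, three space dimensions, arXiv:2412.02842.

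\bibitem{Kap} O. Kaptsov, First-order differential constraints for the nonlinear wave equation: wave fronts, admissible nonlinearities and exact solutions, arXiv:2610.30629.

\bibitem{GG} D. Gromoll and K. Grove, The low-dimensional metric foliations of Euclidean spheres, \textit{J. Differential Geom.} \textbf{28} (1988) 143--156.

\bibitem{PWZ} J. Patera, P. Winternitz and H. Zassenhaus, Continuous subgroups of the fundamental groups of physics. I. General method and the Poincar\'e group, \textit{J. Math. Phys.} \textbf{16} (1975) 1597.

\bibitem{CK} P. A. Clarkson and M. D. Kruskal, New similarity reductions of the Boussinesq equation, \textit{J. Math. Phys.} \textbf{30} (1989) 2201.

\end{thebibliography}

\end{document}
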